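\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Singularities of the $Q$-curvature flow]{Generic Finite Time Singularities of the Prescribed $Q$-Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known convergence theorems for Brendle's prescribed $Q$-curvature flow assume that the GJMS operator $P$ is nonnegative. We study the flow without this assumption, in every even dimension $n$. We give a necessary and sufficient condition for all solutions to exist for all time. It fails whenever $P$ has a negative eigenvalue, and hence for suitable metrics on every closed manifold with $n\geq4$. If $P$ has trivial kernel, every finite time singularity is of type II, forms no bubble, and collapses a set of positive measure. If moreover $P$ has a negative eigenvalue and $\int_MQ\,d\mu\geq0$, then generic initial data become singular in finite time, provided that the prescribed function is constant or $\int_MQ\,d\mu\leq(n-1)!\Vol(S^n)$.
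\end{abstract}

\maketitle

\section{Introduction}

On a four-manifold $(M,g)$, the $Q$-curvature and the Paneitz operator are
\[
Q=-\frac16\left(\Delta R-R^2+3|Ric|^2\right),\qquad
Pu=\Delta^2u-\mathrm{div}\Big(\big(\tfrac23Rg-2Ric\big)\nabla u\Big).
\]
Both have counterparts in every even dimension $n$, see \cite{GJMS,Bra}. The GJMS operator $P$ is self-adjoint, annihilates constants and has leading part $(-\Delta)^{n/2}$. The metric $e^{2u}g$ has $Q$-curvature $e^{-nu}(Pu+Q)$. Throughout, $M$ is closed and connected, and
\[
\kappa=\int_MQ\,d\mu,\qquad \kappa_n=(n-1)!\,\Vol(S^n).
\]
The kernel of $P$ is called trivial if it contains only the constants.

Let $f$ be a smooth positive function. The $Q$-curvature of $e^{2u}g$ is proportional to $f$ exactly when
\begin{equation}\label{elliptic}
Pu+Q=\ell fe^{nu},\qquad \ell=\frac{\kappa}{\int_Mfe^{nu}d\mu},
\end{equation}
that is, when $u$ is a critical point of
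\[
E[u]=\frac n2\int_MuPu\,d\mu+n\int_MQu\,d\mu-\kappa\log\int_Mfe^{nu}d\mu .
\]
For $n=4$ and constant $f$, S.-Y. A. Chang and P. Yang \cite{CY} minimized $E$ when $P\geq0$ has trivial kernel and $\kappa<\kappa_n$. S. Brendle \cite{B1} then introduced the gradient flow
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=-e^{-nu}(Pu+Q)+\ell f,\qquad u(0)=u_0\in C^\infty(M).
\end{equation}
We write $g(t)=e^{2u(t)}g$, denote the maximal existence time by $T$, and call the solution \emph{immortal} if $T=\infty$. The flow preserves volume, and adding a constant to $u_0$ only rescales time. So we assume that $\mu(M)=1$ and that $u_0$ belongs to
\[
\X=\Big\{u\in C^\infty(M):\int_Me^{nu}d\mu=1\Big\},
\]
which carries the $C^\infty$ topology.

\begin{theorem}[Brendle \cite{B1}, Bi--Li \cite{BL}]\label{known}
Suppose that $P\geq0$ has trivial kernel and $\kappa\leq\kappa_n$. Then every solution of \eqref{flow} is immortal. If $\kappa<\kappa_n$, it converges to a solution of \eqref{elliptic}. If $\kappa=\kappa_n$, it converges or its volume concentrates.
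\end{theorem}

In the critical case Y. Bi and J. Li also found the limit of the energy and gave conditions for convergence, extending the work of J. Li and C. Zhu \cite{LZ} on surfaces. The round $S^4$ is treated in \cite{B2}, and larger values of $\kappa$ in dimension four are treated in \cite{FR2}, again for $P\geq0$. A. Fardoun and R. Regbaoui \cite{FR1} allowed a non-trivial kernel. They proved convergence for $P\geq0$ and $\kappa<0$ under a condition on nodal domains. For $\kappa>0$ and constant $f$, they showed that $T<\infty$ if some $\varphi\in\ker P$ has $\int Q\varphi\,d\mu=0\neq\int\varphi e^{nu_0}d\mu$. This is the earlier result closest to ours. It rests on a closed ordinary differential equation for $\int\varphi e^{nu}d\mu$, which is available only for $\varphi\in\ker P$.

For the elliptic problem the sign of $P$ turned out to be inessential. Z. Djadli and A. Malchiodi \cite{DM} for $n=4$, and C. B. Ndiaye \cite{N} in general, found metrics of constant $Q$-curvature whenever the kernel is trivial and $\kappa$ is not a positive integer multiple of $\kappa_n$. It is natural to ask whether the flow can likewise do without the hypothesis $P\geq0$. To our knowledge even long time existence was undecided, and no finite time singularity was known for an operator with trivial kernel.

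Our first theorem settles long time existence, with no restriction on $\kappa$.

\begin{theorem}\label{iff}
Every solution of \eqref{flow} is immortal if and only if
\begin{enumerate}
\item[(a)] $P\geq0$, and
\item[(b)] $\int_MQ\psi\,d\mu\leq0$ for every $\psi\in\ker P$ with $\min_M\psi=0$.
\end{enumerate}
If (a) fails, there are initial data in $\X$ with arbitrarily small $T$.
\end{theorem}

These conditions are conformally invariant and do not involve $f$. If $\kappa>0$, applying (b) to $\psi$ and to $\max\psi-\psi$ shows that (b) holds exactly when the kernel is trivial. In that case Brendle's hypothesis on $P$ is necessary. In Section 7 we show that every closed manifold of even dimension $n\geq4$ has metrics violating (a).

The singularities are quite different from the bubbles in Theorem \ref{known}.

\begin{theorem}\label{structure}
Suppose that $P$ has trivial kernel and $T<\infty$. Then the following hold as $t\to T$.
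\begin{enumerate}
\item[(a)] The density $e^{nu(t)}$ converges in $W^{-n/2,2}(M)$, and no volume concentrates: for balls of the metric $g$,
\[
\lim_{r\to0}\ \sup_{t<T,\,p\in M}\Vol_{g(t)}(B_r(p))=0.
\]
\item[(b)] $\|u(t)\|_{L^1}\to\infty$, while $\int_0^T\|u(t)\|_{W^{n/2,2}}dt<\infty$.
\item[(c)] The functions $-u(t)/\|u(t)\|_{L^1}$ stay bounded in $W^{n/2,2}(M)$. Each of their weak limit points $\psi$ satisfies
\[
\psi\geq0,\qquad\int_M\psi\,d\mu=1,\qquad\int_M\psi P\psi\,d\mu\leq0,\qquad\lim_{t\to T}\int_M\psi\,d\mu_{g(t)}=0.
\]
In particular, $\Vol_{g(t)}(\Omega)\to0$ for a fixed set $\Omega$ with $\mu(\Omega)\geq c(M,g)>0$.
\item[(d)] The singularity is of type II: $\limsup_{t\to T}(T-t)\max_MQ_{g(t)}=\infty$.
\end{enumerate}
\end{theorem}

In the range of Theorem \ref{known}, this collapse is the only new behavior that negative eigenvalues can produce.

\begin{theorem}\label{alternatives}
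Suppose that $P$ has trivial kernel and $\kappa\leq\kappa_n$. Then $E$ is bounded along every immortal solution, and
\begin{enumerate}
\item[(a)] either $u(t)$ converges smoothly to a solution of \eqref{elliptic},
\item[(b)] or $\kappa=\kappa_n$ and $\max_{p\in M}\Vol_{g(t)}(B_r(p))\to1$ as $t\to\infty$, for every $r>0$.
\end{enumerate}
\end{theorem}

Our main result is that a single negative eigenvalue makes collapse the rule.

\begin{theorem}\label{generic}
Suppose that $\kappa\geq0$ and that $P$ has trivial kernel and a negative eigenvalue.
\begin{enumerate}
\item[(a)] If $f$ is constant, then $T<\infty$ for all $u_0$ in an open dense subset of $\X$.
\item[(b)] If $\kappa\leq\kappa_n$ and $f>0$ is arbitrary, then $T<\infty$ for all $u_0$ in a dense $G_\delta$ subset of $\X$.
\end{enumerate}
\end{theorem}

Theorems \ref{iff} and \ref{generic}, with the result of \cite{FR1} quoted above for a non-trivial kernel, give a dichotomy.

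\begin{corollary}
Let $f$ be constant and $\kappa>0$. If $P\geq0$ has trivial kernel, every solution of \eqref{flow} is immortal. In all other cases, an open dense set of initial data leads to a finite time singularity.
\end{corollary}

\begin{remark}
Section 7 contains examples with $\kappa=\kappa_n$, and arbitrarily small perturbations of hyperbolic metrics which become singular. It also shows that $\kappa\geq0$ cannot be omitted from Theorem \ref{generic}. We do not know whether part (b) extends to $\kappa>\kappa_n$.
\end{remark}

The proofs treat \eqref{flow} as a diffusion equation for $e^{nu}$ and measure this density with the indefinite form defined by $P^{-1}$. For $P=-\Delta$ this is the $H^{-1}$ method of H. Brezis \cite{Bre}. Here the form has two useful properties: its negative part is bounded, because volume is conserved, and the diffusion decreases it. We also use invariant cones, as in the theory of inertial manifolds \cite{MS}.

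\section{Preliminaries}

Let $m=n/2$, and let $\|\cdot\|_s$ be the norm of $H^s=W^{s,2}(M)$. Integrals are over $M$ with respect to $d\mu$ unless otherwise indicated, and $\bar u=\int u$. Put $\PP(u,w)=\int wPu$ and $\PP(u)=\PP(u,u)$. Since $P-(\nabla^m)^*\nabla^m$ has order less than $n$,
\begin{gather}
\Big|\PP(u,w)-\int\langle\nabla^mu,\nabla^mw\rangle\Big|\leq C\|u\|_{m-1}\|w\|_m,\label{principal}\\
\PP(u)\geq c\|u\|_m^2-C\|u\|_{L^1}^2.\label{garding}
\end{gather}
In particular $\PP$ is lower semicontinuous under weak convergence in $H^m$.

Let $V_-,V_0,V_+$ be the negative, null and positive spectral subspaces of $P$, with orthogonal projections $\Pi_-,\Pi_0,\Pi_+$. The first two are finite dimensional spaces of smooth functions, so $\Pi_-\alpha$ and $\Pi_0\alpha$ are bounded in every norm by $C\|\alpha\|_{L^1}$. Let $G$ equal $P^{-1}$ on $V_0^\perp$ and $0$ on $V_0$, and set
\[
[\alpha,\alpha']=\int\alpha\,G\alpha'.
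\]
This form is bounded on $H^{-m}$, and
\begin{equation}\label{dual}
[\alpha,\alpha]\geq c\|\alpha\|_{-m}^2-C\|\Pi_-\alpha\|_0^2\qquad\text{if }\Pi_0\alpha=0.
\end{equation}

For $u\in\X$ we write
\[
\rho=e^{nu},\qquad\sigma=\frac{f\rho}{\int f\rho},\qquad v=-e^{-nu}(Pu+Q)+\ell f,\qquad y=\int\rho v^2 .
\]
The flow then reads
\begin{equation}\label{density}
\partial_t\rho=n\rho v=-P\log\rho+F,\qquad F=n(\ell f\rho-Q)=n(\kappa\sigma-Q),
\end{equation}
and $\frac d{dt}E=-ny$. Note that $|\ell|\leq C$, $\|F\|_{L^1}\leq C$ and $\|F\|_{-m}\leq C\|\rho\|_{-m}$. The last term of $E$ is bounded on $\X$, so \eqref{garding} gives
\begin{equation}\label{energyL1}
c\|u\|_m^2\leq E[u]+C(1+\|u\|_{L^1})^2\qquad(u\in\X).
\end{equation}
The entropy $H(\sigma)=\int\sigma\log\sigma$ of any probability density $\sigma$ is nonnegative, and Jensen's inequality gives
\begin{equation}\label{gibbs}
H(\sigma)\geq\int w\sigma-\log\int e^w,
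\end{equation}
with equality if $\sigma$ is proportional to $e^w$.

We shall use that $H^m\cap L^\infty$ is a Banach algebra, and the following form of the chain rule. Let $\Theta\in C^\infty(\mathbb R)$ satisfy $\Theta(0)=0$, and let $C_\Theta$ denote constants depending on bounds for $\Theta',\dots,\Theta^{(m)}$. Then
\begin{equation}\label{chain}
|\nabla^m\Theta(w)-\Theta'(w)\nabla^mw|\leq C_\Theta\RR(w),\qquad\RR(w)=\sum_{k=1}^{m-1}|\nabla^kw|^{m/k}.
\end{equation}
Since $H^m\subset W^{k,n/k}$, the map $w\mapsto\Theta(w)$ preserves boundedness in $H^m$, and $\|\Theta(w)\|_m\leq C_\Theta\|w\|_m$ when $\|w\|_m\leq1$. We fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$.

\begin{lemma}\label{cutoff}
For every finite set $S\subset M$ there are smooth $\chi_j:M\to[0,1]$, equal to $1$ near $S$, with $\|\chi_j\|_m\to0$. For every $\ep>0$ there is $r>0$ such that $\int_{B_r(p)}\rho\leq\ep\|\rho\|_{-m}$ for all $p\in M$ and all smooth $\rho\geq0$.
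\end{lemma}

\begin{proof}
Because $n=2m$, the functions $1-\zeta(d(\cdot,S)/s)$ are bounded in $H^m$ and tend weakly to zero as $s\to0$. By Mazur's lemma, convex combinations of them tend strongly to zero. By compactness of $M$, for small $r$ every ball $B_r(p)$ lies in a set $\{\chi=1\}$ with $\chi\geq0$ and $\|\chi\|_m\leq\ep$. Pairing $\rho$ with $\chi$ gives the second assertion.
\end{proof}

The next proposition adapts the Adams--Fontana inequality to an indefinite $P$, by the duality used in \cite{CL}. Compare \cite{CY,DM}.

\begin{proposition}\label{adams}
Suppose that $P$ has trivial kernel. For all smooth positive probability densities $\sigma$ and all $w\in H^m$,
\begin{gather}
\FF(\sigma):=H(\sigma)-\frac{n\kappa_n}2[\sigma,\sigma]\geq-C,\label{hls}\\
\log\int e^{n(w-\bar w)}\leq\frac n{2\kappa_n}\PP(\Pi_+w)+C(1+\|\Pi_-w\|_0).\label{af}
\end{gather}
\end{proposition}

\begin{proof}
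Let $L=(-\Delta)^m$, and let $L^{-1}$ vanish on constants. Fontana's theorem \cite{F} gives
\[
\log\int e^{n(z-\bar z)}\leq\frac n{2\kappa_n}\int zLz+C.
\]
Taking $w=n\kappa_nL^{-1}\sigma$ in \eqref{gibbs}, we get $H(\sigma)\geq\frac{n\kappa_n}2\int\sigma L^{-1}\sigma-C$. The pseudodifferential operator $G-L^{-1}$ has order at most $-n-1$, so its kernel is bounded. This proves \eqref{hls}.

It suffices to prove \eqref{af} for smooth $w\in V_+$. Put $\sigma=e^{nw}/\int e^{nw}$. The Cauchy--Schwarz inequality on $V_+$ gives
\[
\log\int e^{nw}=n\int w\sigma-H(\sigma)\leq\frac n{2\kappa_n}\PP(w)+\frac{n\kappa_n}2[\Pi_+\sigma,\Pi_+\sigma]-H(\sigma).
\]
Now use $[\Pi_+\sigma,\Pi_+\sigma]\leq[\sigma,\sigma]+C$ and \eqref{hls}.
\end{proof}

Finally, we need a continuation criterion. For $P\geq0$ it is due to Brendle \cite{B1}. Section 8 contains a proof which does not use the sign of $P$.

\begin{proposition}\label{continuation}
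Let $u$ solve \eqref{flow} with $\|u(t)\|_m\leq K$ on $[t_0,t_1)$, where $t_1\leq\infty$. For every $\tau>0$, all derivatives of $u$ are bounded on $M\times[t_0+\tau,t_1)$. In particular, if $t_1<\infty$, the solution extends beyond $t_1$.
\end{proposition}

\section{The Potential Energy of the Volume Form}

This section contains the basic a priori estimate. To allow a non-trivial kernel, we use the following notion.

\begin{definition}
Let $\beta>0$. A solution is $\beta$-balanced on $[0,T')$ if $\int\psi\rho(t)\geq\beta\int\psi$ for all $t<T'$ and all nonnegative $\psi\in V_0$.
\end{definition}

If the kernel is trivial, every solution is $1$-balanced, and one can take $\eta\equiv1$ in what follows.

\begin{lemma}\label{reference}
For a $\beta$-balanced solution there are smooth functions $\eta(t)$ with
\[
\Pi_0(\rho-\eta)=0,\qquad C^{-1}\leq\eta\leq C,\qquad|\partial_t\eta|\leq C,
\]
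where $C=C(M,g,f,\beta)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the open cone of those $k\in V_0$ for which $\int k\psi>0$ whenever $0\leq\psi\in V_0\setminus\{0\}$. For $k\in\mathcal C$, the function $\xi\mapsto\int(e^\xi-k\xi)$ on $V_0$ has positive definite Hessian and tends to $+\infty$ along every ray. So it has a unique minimizer $\xi(k)$, which is smooth in $k$ and satisfies $\Pi_0e^{\xi(k)}=k$.

The curve $k(t)=\Pi_0\rho(t)$ stays in a compact subset of $\mathcal C$ determined by $\beta$, and its velocity $\Pi_0F$ is bounded. Take $\eta(t)=e^{\xi(k(t))}$.
\end{proof}

Put $D(t)=\int(1+\rho)|\log\rho|$. It bounds both $\|u(t)\|_{L^1}$ and $H(\rho(t))$.

\begin{proposition}\label{main estimate}
If the solution is $\beta$-balanced on $[0,T')$, then for $t<T'$
\[
\|\rho(t)\|_{-m}^2+\int_0^tD(s)\,ds\leq Ce^{Ct}\|\rho(0)\|_{-m}^2,\qquad C=C(M,g,f,\beta).
\]
\end{proposition}

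\begin{proof}
Let $\alpha=\rho-\eta$ and $\Gamma=C_0+\frac12[\alpha,\alpha]$. We have $\|\alpha\|_{L^1}\leq2$ and $\|\rho\|_{-m}\geq c$. By \eqref{dual}, we can fix $C_0$ so that $\Gamma$ is comparable to $\|\rho\|_{-m}^2$. Since $PG\alpha=\alpha$, equation \eqref{density} gives
\[
\frac{d\Gamma}{dt}=-\int(\rho-\eta)\log\rho+[F-\partial_t\eta,\alpha].
\]
The last term is at most $C\Gamma$. The two-sided bound on $\eta$ yields, pointwise,
\[
(\rho-\eta)\log\rho\geq c(1+\rho)|\log\rho|-C.
\]
Hence $\Gamma'+cD\leq C\Gamma$, and we integrate.
\end{proof}

It is essential that this bound does not involve $E[u_0]$.

\begin{proposition}\label{limit}
If $T<\infty$ and the solution is $\beta$-balanced on $[0,T)$, then $\rho(t)$ converges in $H^{-m}$ as $t\to T$.
\end{proposition}

\begin{proof}
By Proposition \ref{main estimate}, $\|\rho\|_{-m}$ is bounded and $D\in L^1(0,T)$. Fix $s<T$ and put $d(t)=\alpha(t)-\alpha(s)$ for $t\geq s$. By \eqref{gibbs}, $\int\rho(s)\log\rho(t)\leq H(\rho(s))\leq D(s)$. Since $H(\rho(t))\geq0$,
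\[
\frac12\frac d{dt}[d,d]=-\int d(t)\log\rho(t)+[F-\partial_t\eta,d]\leq D(s)+C(1+D(t)).
\]
Equation \eqref{density} also gives $\|\Pi_-\partial_t\alpha\|_0\leq C(1+D)$. Let $e(s)=\int_s^T(1+D)\,dt$. From \eqref{dual} we obtain
\[
\sup_{s\leq t<T}\|\alpha(t)-\alpha(s)\|_{-m}^2\leq C\left((T-s)D(s)+e(s)+e(s)^2\right).
\]
As $D$ is integrable, the right side tends to zero along some sequence $s\to T$. So $\alpha(t)$ is Cauchy in $H^{-m}$. The functions $\eta(t)$ converge uniformly.
\end{proof}

\section{Proof of Theorems \ref{iff} and \ref{structure}}

\begin{proof}[Proof of Theorem \ref{structure}]
We use only that $T<\infty$ and that the solution is $\beta$-balanced on $[0,T)$ for some $\beta>0$. Part (a) follows from Propositions \ref{main estimate} and \ref{limit} and Lemma \ref{cutoff}. Let $\nu\in H^{-m}$ be the limit of $\rho(t)$.

Put $A(t)=\|u(t)\|_{L^1}$. Since $E$ decreases, \eqref{energyL1} gives
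\begin{equation}\label{HmA}
\|u(t)\|_m\leq C(1+A(t)).
\end{equation}
Thus $\|u\|_m\in L^1(0,T)$ by Proposition \ref{main estimate}, and $A$ is unbounded by Proposition \ref{continuation}.

Take any $t_i\to T$ with $A(t_i)\to\infty$ such that $\psi_i=-u(t_i)/A(t_i)$ converges weakly in $H^m$ to some $\psi$. From $\int\max(nu,0)\leq\int\rho=1$ we get $\psi\geq0$ and $\int\psi=1$. The bound on $E$ gives $\PP(u)\leq C(1+A)$, so $\PP(\psi)\leq0$. Because $\rho(t)$ converges strongly,
\[
0\leq\lim_{t\to T}\int\psi\rho(t)=\langle\nu,\psi\rangle=\lim_{i\to\infty}\int\psi_i\rho(t_i)=-\lim_{i\to\infty}\frac{H(\rho(t_i))}{nA(t_i)}\leq0.
\]
Therefore $\Omega=\{\psi>\frac12\}$ satisfies $\int_\Omega\rho(t)\to0$. By \eqref{garding}, $\|\psi\|_0\leq C(M,g)$. Hence $1\leq\frac12+C\mu(\Omega)^{1/2}$, which bounds $\mu(\Omega)$ from below. Jensen's inequality now shows that $\int_\Omega u(t)\to-\infty$, so $A(t)\to\infty$ without passing to a subsequence. This proves (b) and (c).

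Suppose that (d) fails. Then $\partial_tu\geq-C/(T-t)$, so $A(t)\leq C_1\log\frac1{T-t}$ for $t$ near $T$. By \eqref{density} and \eqref{HmA}, $|\frac d{dt}\int\psi\rho|\leq C(1+A)$. Integrating from $t$ to $T$ gives $\int\psi\rho(t)\leq(T-t)^{1/2}$ for $t$ near $T$. If $W\subset\{\psi\geq\ep\}$ has positive measure, with $\ep>0$, Jensen's inequality yields
\[
\frac n{\mu(W)}\int_Wu(t)\leq\log\frac{(T-t)^{1/2}}{\ep\mu(W)}.
\]
Divide by $-nA(t)$ and let $t=t_i\to T$. The mean of $\psi$ over $W$ is then at least $c_1=(2nC_1)^{-1}$.

It follows that $\{0<\psi\leq c_1/2\}$ is a null set. So $\min(\psi,c_1/2)\in H^1$ takes only two values and must be constant. Since $\int\psi=1$, we conclude that $\psi\geq c_1/2$ almost everywhere. This contradicts $\int\psi\rho(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
\emph{Necessity of (a).} Suppose that $P$ has a negative eigenvalue. Adding a constant to an eigenfunction, we find a smooth $\varphi>0$ with $\PP(\varphi)<0$. Choose a finite set $S$ on which no nonzero element of $V_0$ vanishes identically. With $\chi_j$ as in Lemma \ref{cutoff} and $j$ large, $\psi=(1-\chi_j)\varphi$ is nonnegative, vanishes on a neighborhood $W$ of $S$, and has $\PP(\psi)<0$.

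Consider the initial data $u_0=-R\psi+c_R\in\X$ with $R$ large. Since $\mu(W)\leq\int e^{-nR\psi}\leq1$,
\[
\rho(0)\leq\mu(W)^{-1}\ \text{ on }M,\qquad\rho(0)\geq1\ \text{ on }W,\qquad E[u_0]\leq-cR^2.
\]
Here and below the constants do not depend on $R$. All norms on $V_0$ are equivalent, so for $0\leq k\in V_0$,
\[
\int k\rho(0)\geq\int_Wk\geq2\beta\int k,\qquad\Big|\frac d{dt}\int k\rho\Big|=\Big|\int kF\Big|\leq C\int k.
\]
The solution is therefore $\beta$-balanced on $[0,\min(T,\tau))$ for some fixed $\beta,\tau>0$. On the other hand, $E[u(t)]\leq-cR^2$ and \eqref{energyL1} force $D(t)\geq cR$ for all $t<T$. Proposition \ref{main estimate} gives $cR\min(T,\tau)\leq C$. Thus $T\leq C/R$ for large $R$.

\emph{Necessity of (b).} As in \cite{FR1}, we test the equation with $\psi\in V_0$. If $\psi\geq0$, then $I=\int\psi\rho$ satisfies
\begin{equation}\label{moment}
\Big|I'+n\int Q\psi\Big|=n\Big|\ell\int f\psi\rho\Big|\leq CI.
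\end{equation}
Suppose that $\min\psi=0$ and $\int Q\psi>0$. Concentrating $\rho(0)$ near a zero of $\psi$, we arrange that $CI(0)<\frac n2\int Q\psi$. Then $I'\leq-\frac n2\int Q\psi$ on $[0,T)$. Since $I\geq0$, it follows that $T<\infty$.

\emph{Sufficiency.} Assume (a), (b) and $T<\infty$. By \eqref{moment}, $\int\psi\rho(t)\geq e^{-Ct}\int\psi\rho(0)$ for all $\psi\in V_0$ with $\min\psi=0$. The same holds for positive constants, and hence for all nonnegative $\psi\in V_0$. So the solution is balanced on $[0,T)$.

The proof of Theorem \ref{structure} then provides $\psi\geq0$ with $\int\psi=1$, $\PP(\psi)\leq0$ and $\int\psi\rho(t)\to0$. By (a), $\psi\in V_0$. This contradicts the lower bound just obtained.
\end{proof}

\section{Proof of Theorem \ref{alternatives}}

In this section $P$ has trivial kernel and $\kappa\leq\kappa_n$. Let $h=GQ$, so that $Ph=Q-\kappa$. For $u\in\X$ put
\[
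a=\|\Pi_-u\|_0,\qquad b=-\bar u\geq0,\qquad N=\PP(\Pi_+(u+h))^{1/2}.
\]
Then $\|u-\bar u\|_m\leq C(1+a+N)$, and
\begin{equation}\label{EN}
E[u]=\frac n2\PP(u+h)-n\kappa b+O(1)\geq\frac n2N^2-n\kappa b-C(1+a^2).
\end{equation}
Applying \eqref{af} to $u+h$ gives $b\leq N^2/(2\kappa_n)+C(1+a)$. Hence
\begin{equation}\label{Ea}
E[u]\geq\frac n2\Big(1-\frac{\max(\kappa,0)}{\kappa_n}\Big)N^2-C(1+a^2).
\end{equation}
Moreover $Pu=-Q+(\ell f-v)\rho$, so
\begin{equation}\label{ay}
a\leq C\|Pu\|_{L^1}\leq C(1+\sqrt y).
\end{equation}

If $V_-\neq0$, then $E$ is unbounded below. The following gradient inequality takes the place of a lower bound.

\begin{lemma}\label{steep}
If $u_i\in\X$ and $E[u_i]\to-\infty$, then $y_i/|E[u_i]|\to\infty$.
\end{lemma}

\begin{proof}
Put $R_i=|E[u_i]|^{1/2}$, and suppose that $y_i\leq CR_i^2$ along a subsequence. By \eqref{EN}--\eqref{ay}, for large $i$,
\[
cR_i\leq a_i\leq CR_i,\qquad\|u_i-\bar u_i\|_m^2\leq C(R_i^2+b_i).
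\]
From $Pu_i=-Q+(\ell_if-v_i)\rho_i$ we also get, for every smooth $w$,
\begin{equation}\label{test}
|\PP(u_i,w)|\leq C\|w\|_{L^1}+CR_i\Big(\int\rho_iw^2\Big)^{1/2}.
\end{equation}
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $b_i/R_i\to\infty$.} Let $\chi=\zeta((u_i-\bar u_i)/b_i)$. For large $i$ we have $\|\chi\|_m\leq C\|u_i-\bar u_i\|_m/b_i$. Where $\chi\neq1$ we have $u_i\leq-b_i/2$. Given $\varphi\in V_-$, split it as $\chi\varphi+(1-\chi)\varphi$ and apply \eqref{test} to the second part. This gives
\[
|\PP(u_i,\varphi)|\leq C\frac{R_i^2+b_i}{b_i}+C+CR_ie^{-nb_i/4}=o(R_i),
\]
which contradicts $a_i\geq cR_i$.

\emph{Case 2: $b_i\leq CR_i$.} Now $w_i=u_i/R_i$ is bounded in $H^m$, and $\PP(w_i)\to-2/n$. We may assume that $w_i\rightharpoonup\phi$, and that the derivatives of order less than $m$ converge almost everywhere. Then $\phi\leq0$, because $\int\max(nu_i,0)\leq1$. With $z_i=w_i-\phi$, we may also assume that
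\[
|\nabla^mz_i|^2d\mu\rightharpoonup\omega,\qquad\RR(z_i)^2d\mu\rightharpoonup\varpi
\]
as measures. By \eqref{principal},
\begin{equation}\label{defect}
\PP(\phi)+\omega(M)=-2/n.
\end{equation}

For $1\leq k<m$ and smooth $\xi$, the Sobolev inequality gives $\|\xi\nabla^kz_i\|_{L^{n/k}}\leq C\|\xi\nabla^mz_i\|_{L^2}+o(1)$. A lemma of P.-L. Lions \cite{L} says that a finite measure $\varpi'$ is purely atomic if $\|\xi\|_{L^q(\varpi')}\leq C\|\xi\|_{L^2(\omega)}$ for all smooth $\xi$, with some $q>2$ and some finite measure $\omega$. Since $n/k>2$, the measure $\varpi$ is purely atomic.

We test the equation with a truncation of $w_i$. Fix a smooth $\Theta_1$ on $(-\infty,0]$ which equals $s$ on $[-1,0]$, is constant on $(-\infty,-2]$, and has $0\leq\Theta_1'\leq1$. Given $L\geq1$ and $\ep>0$, put $\Theta(s)=L\Theta_1(s/L)$ for $s\leq0$. Extend $\Theta$ smoothly so that $0\leq\Theta'\leq1$, $\Theta\leq\ep$, and $\Theta'$ has compact support. Then $\int\rho_i\Theta(w_i)^2\leq\ep^2+CR_i^{-2}$. So for smooth $\xi:M\to[0,1]$, inequality \eqref{test} gives
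\begin{equation}\label{lower}
\liminf_{i\to\infty}\PP(w_i,\xi\Theta(w_i))\geq-C\ep,
\end{equation}
with $C$ independent of $\ep$, $L$ and $\xi$.

To bound the same quantity from above, write
\[
\nabla^m\Theta(w_i)=\Theta'(w_i)\nabla^mz_i+\nabla^m\Theta(\phi)+e_i.
\]
Then $e_i\to0$ almost everywhere. By \eqref{chain}, $|e_i|$ is at most $C_\Theta\RR(z_i)$ plus a fixed function in $L^2$. Dominated convergence, applied to $\max(|e_i|-C_\Theta\RR(z_i),0)$, shows that
\[
\limsup_{i\to\infty}\|\xi e_i\|_{L^2}\leq C_\Theta\|\xi\|_{L^2(\varpi)}.
\]
The functions $\Theta(w_i)$ converge to $\Theta(\phi)$ weakly in $H^m$. Thus the terms of $\nabla^m(\xi\Theta(w_i))$ containing a derivative of $\xi$ converge strongly in $L^2$. Since $z_i\rightharpoonup0$ and $\xi\Theta'\leq1$, splitting $w_i=\phi+z_i$ and using \eqref{principal} yields
\begin{equation}\label{upper}
\limsup_{i\to\infty}\PP(w_i,\xi\Theta(w_i))\leq\PP(\phi,\xi\Theta(\phi))+\omega(M)+C_\Theta\,\omega(M)^{1/2}\|\xi\|_{L^2(\varpi)}.
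\end{equation}

Because $\varpi$ is atomic, there is a finite set $S$ such that the last term is at most $\ep$ whenever $\xi$ vanishes on $S$. Take $\xi=1-\chi_j$ with $\chi_j$ from Lemma \ref{cutoff}. The products $\chi_j\Theta(\phi)$ are bounded in $H^m$ and tend to zero in $L^2$, hence weakly in $H^m$. So \eqref{lower} and \eqref{upper} give
\[
\PP(\phi,L\Theta_1(\phi/L))+\omega(M)\geq-C\ep.
\]
Let $\ep\to0$ and then $L\to\infty$. By \eqref{chain}, $L\Theta_1(\phi/L)\rightharpoonup\phi$ in $H^m$. We obtain $\PP(\phi)+\omega(M)\geq0$, contrary to \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alternatives}]
Let $u$ be immortal. If $E\to-\infty$, then $\frac d{dt}\log|E|=ny/|E|\to\infty$ by Lemma \ref{steep}, so $|E|$ grows faster than any exponential. But \eqref{energyL1} gives $|E|^{1/2}\leq C(1+D)$, and $\int_0^tD\leq Ce^{Ct}$ by Proposition \ref{main estimate}. Hence $E$ is bounded and
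\[
\int_0^\infty y\,dt<\infty.
\]
Call a sequence $t_i\to\infty$ \emph{good} if $y(t_i)\to0$. Good sequences exist, and $a$ is bounded along them by \eqref{ay}.

\emph{Case 1: $N$ is bounded along some good sequence.} By \eqref{Ea}, this is always so if $\kappa<\kappa_n$. Then $u(t_i)$ is bounded in $H^m$, and by Trudinger's inequality $Pu(t_i)$ is bounded in $L^{3/2}$. A subsequence converges in $H^m\cap C^0$ to a solution $u_\infty$ of \eqref{elliptic}, which is smooth. The energy decreases to $E_\infty=E[u_\infty]$.

We finish by the usual argument, as in \cite{B1,BL}. The functional $E$ is analytic on $H^m$, and its Hessian $H^m\to H^{-m}$ is Fredholm of index zero. The \L ojasiewicz--Simon inequality \cite[Theorem 1]{FM} therefore provides $\theta\in[\frac12,1)$ and $\ep_0>0$ with
\[
|E[u]-E_\infty|^\theta\leq C\|\rho v\|_{-m}\leq C\sqrt y\qquad\text{if }\|u-u_\infty\|_m\leq\ep_0.
\]
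In this ball $\|v\|_{L^1}\leq C\sqrt y$. As long as the solution remains in the ball after time $t_i$,
\[
\|u(t)-u(t_i)\|_{L^1}\leq C\int_{t_i}^t\sqrt y\,ds\leq C(E[u(t_i)]-E_\infty)^{1-\theta}.
\]
If there were first exit times $s_i$ for all large $i$, then $u(s_i)\rightharpoonup u_\infty$ and $E[u(s_i)]\to E_\infty$. This forces $\PP(u(s_i))\to\PP(u_\infty)$ and hence strong convergence, a contradiction. So the solution eventually stays in the ball and converges to $u_\infty$ in $L^1$. By Proposition \ref{continuation} it converges smoothly.

\emph{Case 2: $N\to\infty$ along every good sequence.} Then $\kappa=\kappa_n$. Along a good sequence, \eqref{EN} gives $b_i\geq N_i^2/(2\kappa_n)-C$. Put $w_i=(u(t_i)+b_i)/N_i$. After passing to a subsequence,
\[
w_i\rightharpoonup\phi\in V_+,\qquad|\nabla^m(w_i-\phi)|^2d\mu\rightharpoonup\omega,\qquad\omega(M)=1-\PP(\phi)\leq1.
\]
Suppose that $\omega(\{x\})<1$. Choose a smooth $\xi$, equal to $1$ on a neighborhood $W$ of $x$, with $\int\xi^2d\omega<1$. Then choose a smooth $\phi'$ so close to $\phi$ in $H^m$ that $\PP(\Pi_+(\xi(w_i-\phi')))\leq\gamma<1$ for large $i$. Applying \eqref{af} to $N_i\xi(w_i-\phi')$ gives
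\[
\log\int_W\rho(t_i)\leq-nb_i+\frac{n\gamma}{2\kappa_n}N_i^2+O(N_i)\longrightarrow-\infty.
\]
At most one point has $\omega(\{x\})=1$, so $\rho(t_i)\,d\mu$ converges to a Dirac mass.

Given any $s_i\to\infty$, there is a good sequence with $t_i\in[s_i,s_i+1]$, and $\|\rho(s_i)-\rho(t_i)\|_{L^1}\leq n\int_{s_i}^{t_i}\sqrt y\,dt\to0$. This proves alternative (b).
\end{proof}

\section{Proof of Theorem \ref{generic}}

In this section $\kappa\geq0$ and $V_-\neq0$. The kernel is assumed trivial, except in Proposition \ref{pair}. Let $L_0^2$ denote the space of $L^2$ functions with mean zero.

\begin{definition}
A set $U\subset\X$ is unstable if there is a continuous quadratic form $Z$ on $L_0^2$, positive somewhere, such that $Z(\rho_1(0)-\rho_2(0))\leq0$ for any two immortal solutions which lie in $U$ for all $t\geq0$.
\end{definition}

We shall show that every immortal solution ends up in one of countably many unstable sets, and that few initial data lead into any one of them. For two solutions put
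\[
\delta=\rho_1-\rho_2,\qquad\hat\rho=\frac{\rho_1+\rho_2}2,\qquad J=\int\delta(\log\rho_1-\log\rho_2),\qquad Z_0=-[\delta,\delta].
\]
The logarithmic mean is at most the arithmetic mean. Together with \eqref{dual}, this gives
\begin{equation}\label{J}
J\geq\int\frac{\delta^2}{\hat\rho}\geq\|\delta\|_{L^1}^2,\qquad Z_0\leq C_1\|\delta\|_{L^1}^2\leq C_1\min(4,J),
\end{equation}
with $C_1=C_1(M,g)$. If $\Pi_0\delta=0$, then by \eqref{density}
\begin{equation}\label{Z0}
Z_0'=2J-2[F_1-F_2,\delta].
\end{equation}

\begin{proposition}\label{pair}
Let $f$ be constant, and let the kernel of $P$ be arbitrary. If two solutions have $\Pi_0\delta(0)=0$ and $Z_0(0)>0$, then their existence times satisfy
\[
\min(T_1,T_2)\leq\frac{C_1}2\log\frac{4C_1}{Z_0(0)}.
\]
In particular, if the kernel is trivial, $\X$ itself is unstable.
\end{proposition}

\begin{proof}
Here $F_1-F_2=n\kappa\delta$, so $\Pi_0\delta$ remains zero. While $Z_0>0$ we have $Z_0'=2J+2n\kappa Z_0\geq2Z_0/C_1$. On the other hand, $Z_0\leq4C_1$.
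\end{proof}

For general $f$ we treat the two alternatives of Theorem \ref{alternatives} separately.

\begin{lemma}\label{stationary}
Every solution $u_*\in\X$ of \eqref{elliptic} has an unstable $C^m$ neighborhood.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of $w\in L^2(\rho_*d\mu)$ with $\int w\rho_*=0$, and denote its norm by $|\cdot|$. Consider
\[
\mathfrak h(w,z)=\PP(w,z)-n\kappa\Big(\int wz\sigma_*-\int w\sigma_*\int z\sigma_*\Big).
\]
This form is unchanged by adding constants, and $\mathfrak h(w,w)\leq\PP(w)$ since $\kappa\geq0$. So it is negative somewhere on $\mathcal H$. The associated self-adjoint operator has compact resolvent. We split $w=w_1+w_2$ into its negative and nonnegative spectral parts. Then $\mathfrak h(w_1,w_1)\leq-\lambda|w_1|^2$ for some $\lambda>0$.

Suppose that two solutions stay within $\ep$ of $u_*$ in $C^m$, and let $w=\delta/\rho_*$. We have
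\[
\log\rho_1-\log\rho_2=w\int_0^1\frac{\rho_*\,ds}{\rho_2+s\delta},
\]
and the integral is $1+O(\ep)$ in $C^m$. Likewise $\sigma_1-\sigma_2$ differs from $\sigma_*(w-\int w\sigma_*)$ by $O(\ep)|w|$ in $L^2$. Thus \eqref{density} gives
\[
\int z\,\partial_tw\,\rho_*=-\mathfrak h(w,z)+O(\ep)\|w\|_m\|z\|_m.
\]
Take $z=w_1-w_2$ and $Z=|w_1|^2-|w_2|^2$. By \eqref{garding},
\[
\tfrac12Z'\geq\lambda|w_1|^2+\mathfrak h(w_2,w_2)-C\ep\left(\mathfrak h(w_2,w_2)+|w_1|^2+|w_2|^2\right).
\]
For small $\ep$ we get $Z'\geq\lambda Z$ whenever $Z>0$. Since $Z$ is bounded along the two solutions, $Z(0)\leq0$.
\end{proof}

\begin{lemma}\label{bubbles}
Let $\kappa=\kappa_n$. For every $K\in\mathbb N$ there is $X_K\geq1$ such that
\[
U_K=\{u\in\X:\FF(\rho)\leq K,\ [\rho,\rho]\geq X_K\}
\]
is unstable.
\end{lemma}

\begin{proof}
Consider two solutions in $U_K$ at a time when $Z_0>0$. Then
\[
X:=[\hat\rho,\hat\rho]=\tfrac12[\rho_1,\rho_1]+\tfrac12[\rho_2,\rho_2]+\tfrac14Z_0\geq X_K.
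\]
Hence $\|\rho_1\|_{-m}+\|\rho_2\|_{-m}\leq CX^{1/2}$ and, by convexity of $H$, $\FF(\hat\rho)\leq K$.

We first show that $W=\{G\hat\rho\leq X/4\}$ carries little mass. Let $w=n\kappa(G\hat\rho+\frac X4\mathbf 1_W)$. By \eqref{af},
\[
\int e^w\leq\int e^{n\kappa G\hat\rho}+e^{n\kappa X/2}\leq Ce^{n\kappa X/2}.
\]
Inserting this $w$ in \eqref{gibbs} gives $\FF(\hat\rho)\geq\frac{n\kappa X}4\int_W\hat\rho-C$. Thus $\int_W\hat\rho\leq C_K/X$.

The function $\chi=\zeta(2G\hat\rho/X)$ equals $1$ outside $W$, and $\|\chi\|_m\leq CX^{-1/2}$ if $X_K$ is large. For $\varphi\in V_-$ with $\|\varphi\|_0=1$, we obtain from \eqref{J}
\[
\Big|\int\varphi\delta\Big|\leq\Big|\int\chi\varphi\delta\Big|+C\int_W|\delta|\leq C_KX^{-1/2}\left(\|\delta\|_{-m}+\sqrt J\right).
\]
Since $Z_0>0$, \eqref{dual} gives $\|\delta\|_{-m}\leq C\|\Pi_-\delta\|_0$. For large $X_K$ it follows that $\|\delta\|_{-m}^2\leq C_KJ/X$.

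Finally, $F_1-F_2=n\ell_1f\delta+n(\ell_1-\ell_2)f\rho_2$ and $|\ell_1-\ell_2|\leq C\|\delta\|_{-m}$. So $\|F_1-F_2\|_{-m}\leq CX^{1/2}\|\delta\|_{-m}$. By \eqref{Z0} and \eqref{J},
\[
Z_0'\geq(2-C_KX^{-1/2})J\geq J\geq Z_0/C_1
\]
once $X_K$ is large. As $Z_0\leq4C_1$, two immortal solutions in $U_K$ must have $Z_0(0)\leq0$.
\end{proof}

\begin{lemma}\label{enter}
A solution as in Theorem \ref{alternatives}(b) lies in some fixed $U_K$ for all large $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{cutoff} and \eqref{dual}, $[\rho,\rho]\to\infty$. It remains to bound $\FF(\rho)$. Expanding the square in \eqref{EN} gives
\[
E[u]=\kappa\FF(\rho)+\frac n2\PP(u+h-\kappa G\rho)+O(1)\geq\kappa\FF(\rho)-C(1+a^2).
\]
By \eqref{ay}, $\FF(\rho)$ is therefore bounded at the times when $y\leq1$. Every interval $[s,s+1]$ with $s$ large contains such a time.

Next, \eqref{density} and $\log\sigma=nu+O(1)$ give
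\begin{align*}
\frac d{dt}H(\rho)&=-2nE+n^2\int Qu+n\kappa H(\sigma)+O(1),\\
\frac12\frac d{dt}[\rho,\rho]&=-H(\rho)+n\bar u+n\kappa[\rho,\sigma]+O(1),\\
\frac d{dt}\int h\rho&=-n\int Q(u-\bar u)+O(1).
\end{align*}
Combining these, and using \eqref{hls} and \eqref{dual}, we find
\[
\frac d{dt}\Big(\FF(\rho)+n\int h\rho\Big)=-2nE+n\kappa\Big(\FF(\rho)+\FF(\sigma)+\frac{n\kappa}2[\rho-\sigma,\rho-\sigma]\Big)+O(1)\geq-C.
\]
Hence $\FF(\rho(s))\leq\FF(\rho(t))+C$ for $s\leq t\leq s+1$, and the bound holds at all large times.
\end{proof}

\begin{lemma}\label{thin}
Let $U$ be unstable and $\tau>0$. The set $\mathcal I(U,\tau)$ of initial data whose solutions are immortal and lie in $U$ for all $t\geq\tau$ is nowhere dense in $\X$.
\end{lemma}

\begin{proof}
We parametrize $\X$ by densities. By standard parabolic theory, $\Phi:\rho(0)\mapsto\rho(\tau)$ is defined on an open set, where it is continuous and differentiable. Its derivative is the solution operator of
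\[
\partial_t\delta=-P(\delta/\rho)+n\ell f\delta-n\ell\sigma\int f\delta.
\]
Suppose that $\mathcal I(U,\tau)$ is dense in a nonempty open set, and take one of its points $\rho^0$ in that set. By continuity, $Z(\Phi(\rho)-\Phi(\rho^0))\leq0$ for all $\rho$ near $\rho^0$. So $Z\leq0$ on the range of $d\Phi(\rho^0)$. We obtain a contradiction by showing that this range is dense in $L_0^2$.

Let $z_0\in L^2$ be orthogonal to the range. With $s=\tau-t$, solve the adjoint equation
\[
\partial_sz=-\rho^{-1}Pz+n\ell f\Big(z-\int z\sigma\Big),\qquad z|_{s=0}=z_0.
\]
Since $\int z\delta$ is independent of time, $z$ is constant at $s=\tau$. Constants solve the adjoint equation, so after subtracting one we may assume $z|_{s=\tau}=0$. We must show that $z_0=0$, which follows by logarithmic convexity \cite{AN}.

Indeed, choose $c_0$ with $P+c_0>0$ and write the equation as $\partial_sz=-\mathcal Az+\mathcal Kz$. Here $\mathcal A=\rho^{-1}(P+c_0)$ is self-adjoint on $L^2(\rho\,d\mu)$, and $\mathcal K$ is uniformly bounded there. Put $I=\int\rho z^2$ and $\mathcal N=I^{-1}\int z(P+c_0)z$. For $s>0$ and $I>0$,
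\[
\mathcal N'=\frac2I\int\rho\,(\mathcal Az-\mathcal Nz)\big(\mathcal Kz-(\mathcal Az-\mathcal Nz)\big)+O(\mathcal N)\leq C(1+\mathcal N),
\]
and $I'\geq-C(1+\mathcal N)I$. If $z_0\neq0$, then $I>0$ for small $s>0$, and these inequalities keep $I$ positive up to $s=\tau$. Hence $z_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Part (a) follows from Proposition \ref{pair} and Lemma \ref{thin} with $U=\X$.

For part (b), use the separability of $C^m(M)$ to cover the solutions of \eqref{elliptic} in $\X$ by countably many of the neighborhoods from Lemma \ref{stationary}. If $\kappa=\kappa_n$, add the sets $U_K$. By Theorem \ref{alternatives} and Lemma \ref{enter}, every immortal solution starts in $\mathcal I(U,\tau)$ for one of these countably many sets $U$ and some positive integer $\tau$. Lemma \ref{thin} and Baire's theorem complete the proof.
\end{proof}

\section{Examples}

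In this section volumes are not normalized. Metrics on particular manifolds whose GJMS operators have many negative eigenvalues are given in \cite{CGJP}. We use the following formulas from \cite{G}: if $Ric=-(n-1)g$, then
\begin{equation}\label{einstein}
P=\prod_{j=0}^{m-1}\big(-\Delta-j(n-1-j)\big),\qquad Q=(-1)^m(n-1)!.
\end{equation}

\begin{proposition}
Every closed manifold of even dimension $n\geq4$ has a nonempty open set of metrics for which $P$ has a negative eigenvalue. For these metrics and every $f>0$, the flow has finite time singularities.
\end{proposition}

\begin{proof}
The product of $m$ hyperbolic planes of curvature $-(n-1)$ is diffeomorphic to $\mathbb R^n$ and satisfies \eqref{einstein}. The spectrum of $-\Delta$ on it is $[m(n-1)/4,\infty)$. For $m\geq2$, the interior of this interval contains the simple root $m(m-1)$ of the polynomial in \eqref{einstein}. So $P$ is not nonnegative, and by density $\int\varphi P\varphi<0$ for some smooth compactly supported $\varphi$.

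Choose a metric on $M$ containing an isometric copy of a ball around the support of $\varphi$. The inequality holds on $M$ and persists under small changes of the metric. Now apply Theorem \ref{iff}.
\end{proof}

\begin{remark}[Hyperbolic manifolds]
Let $n$ be divisible by $4$, and let $(M,g)$ be hyperbolic with first positive Laplace eigenvalue $\lambda_1<n-2$. Large cyclic covers of the manifolds in \cite{Mi}, which have positive first Betti number, are examples. By \eqref{einstein}, $Q$ is a positive constant and a first eigenfunction $\varphi$ lies in $V_-$. For constant $f$, apply Proposition \ref{pair} with $g$ as one of the two solutions. For all small $\ep\neq0$, the flow starting at $(1+\ep\varphi)^{2/n}g$ becomes singular by time $C\log(1/|\ep|)$.
\end{remark}

On a product $\Sigma_1\times\Sigma_2$ of surfaces with constant curvatures $K_1,K_2$, we have $Q=\frac13(4K_1K_2-K_1^2-K_2^2)$. The eigenvalues of $P$ are
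\[
(\lambda+\lambda')^2+\tfrac23(2K_2-K_1)\lambda+\tfrac23(2K_1-K_2)\lambda',
\]
where $\lambda$ and $\lambda'$ run over the eigenvalues of $-\Delta$ on $\Sigma_1$ and $\Sigma_2$.

\begin{remark}[The critical case]
Let $\Sigma_1$ have genus $2$ and $K_1=-1$, and let $\Sigma_2$ have genus $3$ and $K_2=-2$. Then $Q=1$ and $\kappa=16\pi^2=\kappa_4$, and the eigenvalues of $P$ are $(\lambda+\lambda')^2-2\lambda$. Move $\Sigma_1$ along a real analytic path from the Bolza surface, which has $\lambda_1>2$ by \cite{J}, to a pinched surface with $\lambda_1<2$. The eigenvalues of $P$ form analytic branches, and apart from the branch of the constants they are positive at the start. So the kernel is trivial for all but countably many parameters. Near the end of the path $P$ has a negative eigenvalue, and Theorem \ref{generic}(b) applies for every $f>0$.
\end{remark}

\begin{remark}[Negative total curvature]
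Let $K_1=-1$, and let $\Sigma_2$ be a flat torus with $\lambda_1<\frac43$. Then $Q=-\frac13$, and the lowest eigenvalue of $P$ lies in $[-\frac49,0)$. The kernel is trivial for all but countably many scalings of the torus. For constant $f$, the linearization of the flow at $u=0$ is $-(P+\frac43)$ on functions of mean zero, which is negative definite. So all initial data near $0$ give convergent solutions, although other data become singular by Theorem \ref{iff}. Thus Theorem \ref{generic} fails without the hypothesis $\kappa\geq0$.
\end{remark}

\section{Proof of Proposition \ref{continuation}}

Here constants may depend on $K$. By Trudinger's inequality, $\rho$ and $\rho^{-1}$ are bounded in $L^p$ for every $p<\infty$. We first show that, for $w\in H^m$ and $Y=\int\rho w^2$,
\begin{equation}\label{GN}
\int\rho|w|^3\leq CY\left(\|w\|_m+\sqrt Y\right).
\end{equation}

Fix a small $r_0>0$. Let $B$ be a ball of radius at most $r_0$, let $w_B$ be the $\mu$-average of $w$ on $B$, and put $\rho(B)=\int_B\rho$. Since $\|\nabla u\|_{L^n}\leq C$, Trudinger's inequality on $B$ and Jensen's inequality give
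\[
\Big(\frac1{\mu(B)}\int_B\rho^2\Big)^{1/2}\leq Ce^{nu_B}\leq C\frac{\rho(B)}{\mu(B)}.
\]
Let $q=n+2$. The Cauchy--Schwarz and Sobolev--Poincar\'e inequalities then yield
\[
\int_B\rho|w-w_B|^q\leq C\rho(B)\|\nabla w\|_{L^n(B)}^q.
\]
In particular, $|w_B|\leq(\rho(B)^{-1}\int_B\rho w^2)^{1/2}+C\|\nabla w\|_{L^n(B)}$. Hence
\[
\int_B\rho|w|^q\leq C\rho(B)\|\nabla w\|_{L^n(B)}^q+C\rho(B)^{1-q/2}\Big(\int_B\rho w^2\Big)^{q/2}.
\]
Balls of radius $r_0$ have $\rho(B)\geq\ep_0$ for some $\ep_0=\ep_0(K)>0$. So for $\ep\leq\ep_0$, every point is the center of a ball of radius at most $r_0$ with $\rho(B)=\ep$. By the Besicovitch covering theorem, some of these balls cover $M$ with bounded overlap. Summing over them, and using $q\geq n$, we get
\[
\int\rho|w|^q\leq C\ep\|w\|_m^q+C\ep^{1-q/2}Y^{q/2}.
\]
The choice $\ep=\ep_0Y/(Y+\|w\|_m^2)$ bounds this by $CY(Y+\|w\|_m^2)^{q/2-1}$. H\"older's inequality for the measure $\rho w^2d\mu$ now gives \eqref{GN}.

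Differentiating $\rho v=-Pu-Q+\ell f\rho$ in time, we find
\[
y'=-2\PP(v)-n\int\rho v^3+2n\ell\int f\rho v^2+2\ell'\int f\rho v.
\]
Here $|\ell'|\leq C\sqrt y$ and $\|v\|_{L^1}^2\leq Cy$. By \eqref{garding} and \eqref{GN},
\[
y'\leq-c\|v\|_m^2+Cy\left(1+\|v\|_m+\sqrt y\right)\leq C(1+y)y.
\]
Since $|E|\leq C$, we also have $\int_{t_0}^{t_1}y\,dt\leq C$. For $t\geq t_0+\tau/2$ there is thus a time $s\in[t-\tau/2,t]$ with $y(s)\leq C/\tau$. Gronwall's inequality on $[s,t]$ bounds $y(t)$ in terms of $K$ and $\tau$.

It follows that $Pu=-Q+(\ell f-v)\rho$ is bounded in $L^{3/2}$. So $u$ is bounded in $W^{n,3/2}\subset C^{1/2}$, and $\partial_tu=v$ is bounded in $L^2$. By interpolation, $u$ is uniformly H\"older continuous in space and time. The operator $\partial_t+e^{-nu}P$ is therefore uniformly parabolic with H\"older coefficients. Schauder estimates, applied repeatedly, bound all derivatives of $u$ for $t\geq t_0+\tau$. If $t_1<\infty$, short time existence extends the solution beyond $t_1$. \hfill$\Box$

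\end{document}
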